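# Pinning down $|\Delta c|=|\Delta u|=1$ couplings without a resonance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which $c\to u\ell^+\ell^-$ couplings can be extracted from self-analyzing charm baryon decays, such as $\Xi_c^+\to\Sigma^+(\to p\pi^0)\ell^+\ell^-$, when the long-distance amplitudes are unknown. All six Wilson coefficients are complex and present simultaneously, and the lepton mass is kept. We eliminate the four long-distance helicity amplitudes in closed form and obtain two exact sum rules for $C_{10}$ and $C_{10}'$. For almost all long-distance amplitudes, we prove that a decay and its CP conjugate fix $C_{10}$, $C_{10}'$ and the imaginary parts of $C_7,C_7',C_9,C_9'$ up to one common sign. No further parameter can be determined without hadronic input. If the resonances factorize, with arbitrary line shape, generically eleven of the twelve real parameters are fixed. We give a null test of factorization that holds in the presence of new physics, and extend the results to polarized $\Lambda_c\to p\ell^+\ell^-$ decays.

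## I. Introduction

In the standard model (SM), $c\to u\ell^+\ell^-$ decays are dominated by the $\rho$, $\omega$ and $\phi$ resonances [1]. These reach the leptons through a photon, so observables that require a leptonic axial-vector current are null tests [2–4]. A nonzero null test would establish new physics (NP). Converting it into a coupling is harder, because it measures the product of that coupling with a hadronic amplitude of unknown phase.

Golz, Hiller and Magorsch [5] studied the ten angular observables of the decays $B_0\to B_1(\to B_2\pi)\ell^+\ell^-$,

$$\Xi_c^+\to\Sigma^+(\to p\pi^0)\ell^+\ell^-,\quad \Xi_c^0\to\Lambda^0(\to p\pi^-)\ell^+\ell^-,\quad \Omega_c^0\to\Xi^0(\to\Lambda^0\pi^0)\ell^+\ell^- .$$

They showed that the pattern of deviations in four observables identifies which one of $C_7,C_7',C_9',C_{10},C_{10}'$ carries NP. The size of each signal depends on unknown strong phases, and $C_9$ is left to a fit of resonance parameters. Their analysis also assumes factorization, meaning that the resonances only shift $C_9$, equally for all helicities. This is not guaranteed for charm baryons, where $W$ exchange is important [6].

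Since then, Gisbert, Hiller and Suelmann have performed one- and two-dimensional global fits, again with a Breit–Wigner shift of $C_9$ for the baryon mode [7]. LHCb has measured asymmetries in $\Lambda_c\to p\mu^+\mu^-$ near the $\phi$ [8], and null tests for polarized $\Lambda_c$ have been worked out [9].

In this work we remove the resonance model and let all couplings vary together. Table I summarizes the outcome.

**Table I.** Information obtained on the six complex couplings.

| | Long-distance amplitude | Outcome |
|---|---|---|
| Ref. [5] | Breit–Wigner shift of $C_9$ | identifies a single dominant coupling |
| Sec. III B | four arbitrary complex functions | fixes 8 of 12 real parameters, the maximum possible |
| Sec. III C | arbitrary complex shift of $C_9$ | generically fixes 11 of 12, the maximum possible |

The closest methods come from $B\to K^*\ell^+\ell^-$. Amplitude symmetries and relations among observables were studied in [10]. Das, Mandal, Sinha and collaborators eliminated the nonlocal amplitudes in favor of observables, to test the SM and probe right-handed currents with CP violation neglected [11]. Our elimination follows the same idea. LHCb has fitted complex coefficients together with a parametrization of the nonlocal terms [12]. To our knowledge, the baryonic sum rules and the uniqueness results below are new.

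Sec. II sets up the amplitudes and observables. Sec. III contains the sum rules and the two main results. Sec. IV gives further applications, and we conclude in Sec. V. Helicity amplitudes are collected in App. A, and the proofs are in Apps. B and C.

## II. Theory of four-body decays with general long-distance amplitudes

### A. Effective Hamiltonian and amplitudes

We use

$$\mathcal H_{\rm eff}\supset-\frac{4G_F}{\sqrt2}\frac{\alpha_e}{4\pi}\sum_{k=7,9,10}(C_kO_k+C_k'O_k'),\tag{1}$$

with $O_7=(m_c/e)(\bar u_L\sigma_{\mu\nu}c_R)F^{\mu\nu}$, $O_{9(10)}=(\bar u_L\gamma_\mu c_L)(\bar\ell\gamma^\mu(\gamma_5)\ell)$, and $L\leftrightarrow R$ for the primed operators. We make three assumptions.

1. We work at leading order in $\alpha_e$. Hadronic operators then contribute only to the leptonic vector current.
2. When we use the CP-conjugate decay, these contributions and the hyperon decay carry no weak phase. In the SM this holds up to effects of order $10^{-3}$ or smaller.
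3. The local form factors, defined as in [3], are known, real and analytic around $0\le q^2\le m_-^2$, where $m_\pm=m_{B_0}\pm m_{B_1}$. Moreover $f_{+,\perp},g_{+,\perp}>0$ and $h_\perp(0)\tilde h_\perp(0)\ne0$, as on the lattice for $\Lambda_c\to p$ [3].

Let $j=1,2$ label the helicity of $B_0$, with upper signs referring to $j=1$. The leptonic vector current has transverse and longitudinal amplitudes $V_j,W_j$. The axial-vector current has transverse, longitudinal and timelike amplitudes $A_j,B_j,S_j$; in formulae, $B_j$ always denotes this amplitude. With $C_k^\pm=C_k\pm C_k'$,

$$A_{1,2}=C_{10}^+F_T\mp C_{10}^-G_T,\quad B_{1,2}=C_{10}^+F_L\pm C_{10}^-G_L,\quad S_{1,2}=C_{10}^+F_t\pm C_{10}^-G_t,\tag{2}$$

$$\mathbf V\equiv(V_1,V_2,W_1,W_2)^T=\mathbf R+M\mathbf c,\qquad \mathbf c=(C_9,C_9',C_7,C_7')^T.\tag{3}$$

The real functions $F,G$ and the real $4\times4$ matrix $M$ are given in App. A. The long-distance amplitude $\mathbf R(q^2)\in\mathbb C^4$ is arbitrary. The CP-conjugate decay, denoted by a bar and described with CP-related angles, has the same $\mathbf R$ and conjugated couplings.

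The first column of $M$ is $(e_1,e_2,d_1,d_2)^T$, where $e_{1,2}=F_T\mp G_T$ and $d_{1,2}=F_L\pm G_L$. Factorization means

$$\mathbf R=C_9^R(q^2)\,(e_1,e_2,d_1,d_2)^T.\tag{4}$$

Throughout, $q^2$ lies strictly between the kinematic endpoints and avoids the isolated zeros of $\det M$, $e_j$ and $d_j$.

### B. Angular distribution for $m_\ell\neq0$

For unpolarized $B_0$, and with the angles of [5], the distribution is [5,13]

$$\begin{aligned}\frac{8\pi}{3}\frac{d^4\Gamma}{dq^2\,d\cos\theta_\ell\,d\cos\theta_\pi\,d\phi}={}&K_{1ss}\sin^2\theta_\ell+K_{1cc}\cos^2\theta_\ell+K_{1c}\cos\theta_\ell\\&+(K_{2ss}\sin^2\theta_\ell+K_{2cc}\cos^2\theta_\ell+K_{2c}\cos\theta_\ell)\cos\theta_\pi\\&+(K_{3sc}\cos\theta_\ell+K_{3s})\sin\theta_\ell\sin\theta_\pi\sin\phi\\&+(K_{4sc}\cos\theta_\ell+K_{4s})\sin\theta_\ell\sin\theta_\pi\cos\phi .\end{aligned}\tag{5}$$

In App. A we trade the ten $K_i$, by an invertible linear map, for six real observables $t_j,l_j,p_j$ and two complex ones $Z,Y$. In the variables

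$$(x_1,x_2,y_1,y_2)=(V_1,V_2^*,W_1^*,W_2),\qquad(a_1,a_2,b_1,b_2)=(A_1,A_2^*,B_1^*,B_2),$$

they read

$$\begin{gathered}t_j=|x_j|^2+\tau_j,\qquad l_j=|y_j|^2+\sigma_j,\qquad p_j={\rm Re}(x_ja_j^*),\\ Z=x_1y_1-x_2y_2+a_1b_1-a_2b_2,\qquad Y=\sum_j(x_jb_j+a_jy_j).\end{gathered}\tag{6}$$

The offsets $\tau_j,\sigma_j$ are known quadratic forms in $C_{10}^{(\prime)}$ and contain all remaining lepton mass dependence. The four null tests of [5] are $p_1$, $p_2$, ${\rm Re}\,Y$ and ${\rm Im}\,Y$.

## III. Extracting couplings from angular observables

### A. Two exact sum rules

At each $q^2$ there are ten observables, whereas $\mathbf V$ has eight real components. To eliminate them, take trial values of $C_{10},C_{10}'$ with $a_1a_2\ne0$. The equations for $t_j$ and $p_j$ give

$$x_j=\frac{p_j+ir_j}{a_j^*},\qquad r_j=\pm\sqrt{|a_j|^2(t_j-\tau_j)-p_j^2},\tag{7}$$

with independent signs for $j=1,2$. The equations for $Z$ and $Y$ are then linear in $y_1,y_2$. Define

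$$Z'=Z-a_1b_1+a_2b_2,\qquad Y'=Y-x_1b_1-x_2b_2,\qquad D=x_1a_2+x_2a_1 .$$

For $D\neq0$,

$$y_1=\frac{a_2Z'+x_2Y'}{D},\qquad y_2=\frac{x_1Y'-a_1Z'}{D}.\tag{8}$$

The equations for $l_j$ become the sum rules

$$\boxed{\;|a_2Z'+x_2Y'|^2=(l_1-\sigma_1)|D|^2,\qquad|x_1Y'-a_1Z'|^2=(l_2-\sigma_2)|D|^2\;}\tag{9}$$

They contain only observables, local form factors, $C_{10}$ and $C_{10}'$. They hold on and off resonance, for any $C_7^{(\prime)}$ and $C_9^{(\prime)}$.

The sum rules are also sufficient. If they hold with real $r_j$ and $D\ne0$, Eqs. (7) and (8) construct amplitudes that reproduce all ten observables.

### B. Model-independent analysis

We call a set of couplings and long-distance amplitudes a *solution* if it reproduces the data exactly. Two transformations leave all $K_i$ and $\bar K_i$ unchanged:

$$(\mathbf c,\mathbf R)\to(\mathbf c+\delta\mathbf c,\ \mathbf R-M\delta\mathbf c),\quad\delta\mathbf c\in\mathbb R^4,\qquad\text{and}\qquad(C_k^{(\prime)},\mathbf R)\to-(C_k^{(\prime)},\mathbf R).\tag{10}$$

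The first is the degeneracy between NP and hadronic effects familiar from $b\to s$ decays [14]. Our main result is that the couplings have no other ambiguity, continuous or discrete.

**Result 1.** *Fix any six complex couplings, and choose five distinct values of $q^2$, avoiding the isolated values specified in App. B. Let the true $\mathbf R$ at these points lie outside a certain set of measure zero in $\mathbb C^{20}$. Then every solution for $K_i,\bar K_i$ at these points has the true values of*

$$C_{10},\quad C_{10}',\quad{\rm Im}\,C_7,\quad{\rm Im}\,C_7',\quad{\rm Im}\,C_9,\quad{\rm Im}\,C_9',\tag{11}$$

*up to one common sign. The real parts of $C_7,C_7',C_9,C_9'$ are unconstrained.*

The proof is in App. B. Only the true $\mathbf R$ has to be generic; competing solutions are unrestricted. The true couplings may vanish, so exact SM data generically exclude every nonzero value of (11).

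For example, let each component of $\mathbf R$ consist of $\rho$, $\omega$ and $\phi$ poles and a linear background, with five free complex coefficients. Such a function has at most four zeros unless it vanishes, so the coefficients map linearly and bijectively onto its five values. Result 1 therefore applies for almost all residues and backgrounds.

If $C_{10}$ or $C_{10}'$ is nonzero, the extraction proceeds in three steps.

1. The sum rules fix $C_{10},C_{10}'$ up to a common phase $\theta$. Choose a representative $e^{-i\theta}C_{10}^{(\prime)}$.
2. Apply (7) and (8) to both decays. This gives $\mathbf V_0=e^{-i\theta}\mathbf V$ and $\bar{\mathbf V}_0=e^{i\theta}\bar{\mathbf V}$.
3. By (3), $\mathbf V-\bar{\mathbf V}^*=2i\,{\rm Im}\,\mathbf R$ and $\mathbf V-\bar{\mathbf V}=2iM\,{\rm Im}\,\mathbf c$. Hence

$${\rm Re}\big[e^{i\theta}(\mathbf V_0-\bar{\mathbf V}_0^*)\big]=0,\qquad{\rm Im}\,\mathbf c=\frac1{2i}M^{-1}\big(e^{i\theta}\mathbf V_0-e^{-i\theta}\bar{\mathbf V}_0\big).\tag{12}$$

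The first equation fixes $\theta$ modulo $\pi$, and the second gives the four imaginary parts. As in the Gronau–Wyler method for the CKM angle $\gamma$ [15], the strong phases are obtained from the data.

### C. Factorizing resonances with arbitrary line shape

We now impose (4), as in [5], but leave $z(q^2)=C_9+C_9^R(q^2)$ arbitrary. These amplitudes form a set of measure zero, so they need a separate argument. Let $k$ run over $7,7',9',10,10'$, with $C_{7'}\equiv C_7'$ and so on. Define linear combinations $n_0,n_k,\mathcal N$ of the observables by

$$\begin{pmatrix}n_0\\2n_{9'}\\2n_7\\2n_{7'}\end{pmatrix}=M^{-1}\begin{pmatrix}t_1/e_1\\t_2/e_2\\l_1/d_1\\l_2/d_2\end{pmatrix},\qquad\begin{aligned}n_{10}+n_{10'}&=\frac{p_2/e_2+p_1/e_1}{2F_T},\\ n_{10}-n_{10'}&=\frac{p_2/e_2-p_1/e_1}{2G_T},\end{aligned}\tag{13}$$

$$\mathcal N=\kappa_1t_1+\frac{l_1}{\kappa_1}-\kappa_2t_2-\frac{l_2}{\kappa_2}-2\,{\rm Re}\,Z,\qquad\kappa_j=\frac{d_j}{e_j}.\tag{14}$$

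As shown in App. C, they obey exactly

$$n_0=|z|^2+\gamma_0,\qquad n_k={\rm Re}(zC_k^*)+\gamma_k,\qquad\mathcal N=\gamma_{\mathcal N}.\tag{15}$$

Each $\gamma$ is a known real linear combination of the products ${\rm Re}(C_kC_l^*)$ and is independent of $z$. Thus $n_k$ isolates the interference of a single coupling with the resonances.

**Result 2.** *Assume (4) for all solutions. Fix any couplings and eleven distinct values of $q^2$. For almost all true values of $z$ at these points, the following holds.*

*(i) If two nonzero $C_k$ have a relative phase other than $0$ or $\pi$, the $K_i$ fix all five $C_k$ and $z$, up to a common phase and complex conjugation. Conjugation is excluded if $K_{3s}$ or $K_{3sc}$ is nonzero at one of the points. In that case, adding the $\bar K_i$ fixes all parameters except ${\rm Re}\,C_9$, up to one common sign.*

*(ii) Otherwise the phases are aligned. Any second solution $\hat C_k$ then also has aligned phases, and $C_k=\lambda\hat C_k$ for a single complex number $\lambda$. If $\mathcal N\ne0$ at one of the points, then $|\lambda|=1$.*

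The scale left open for aligned phases and $\mathcal N=0$ can be a true flat direction. For $m_\ell=0$ and NP in $C_{10}$ only, the data measure just $|z\pm C_{10}|$.

Resonant phase motion removes it. App. C shows that the scale is unique among solutions in which the phase of $z$ sweeps at least $\pi$ over an interval where the resonances dominate.

## IV. Further applications

### A. Closed formulae near the resonances

On the peaks $|C_9^R|$ is of order ten [5], whereas the couplings are at most of order one [7]. In this subsection we keep the leading order in this ratio.

First take general $\mathbf R$ and $C_{10}'=0$, so that $b_j=\kappa_ja_j^*$. The ratios $w_j=y_j/x_j^*$ satisfy $|w_j|^2=l_j/t_j$ and $t_1w_1-t_2w_2=Z$. These equations describe a triangle with known sides and fix the $w_j$ up to a reflection. Eq. (6) then gives

$$Y=\sum_j\big[(\kappa_j+w_j)p_j+i(\kappa_j-w_j)r_j\big],\qquad|C_{10}|^2=\frac{p_j^2+r_j^2}{e_j^2\,t_j}.\tag{16}$$

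The first equation determines the real unknowns $r_1,r_2$ if ${\rm Im}[(\kappa_1-w_1)(\kappa_2-w_2)^*]\ne0$. The second yields $|C_{10}|$ at a single $q^2$, once for each $j$. Agreement of the two values tests the choice of triangle.

For factorizing resonances, $w_j\to\kappa_j$ and (16) degenerates. We then use the variation of $\delta(q^2)=\arg z$, which has previously been exploited to enhance asymmetries [7,16]. Eq. (15) gives

$$\chi_k\equiv n_k/\sqrt{n_0}={\rm Re}(e^{-i\delta}C_k)+\mathcal O(C^2/|z|).$$

Suppose that $\delta$ covers an interval of length $\Delta\le\pi$ within a $q^2$ window. On any such interval, $|\cos(\delta-\delta_0)|$ reaches at least $\sin(\Delta/2)$, whatever $\delta_0$ is. Hence, at this order and for all real $u_k$,

$$\max_{q^2}\Big|\sum_ku_k\chi_k\Big|\ \le\ \Big|\sum_ku_kC_k\Big|\ \le\ \frac1{\sin(\Delta/2)}\max_{q^2}\Big|\sum_ku_k\chi_k\Big|.\tag{17}$$

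This brackets every $|C_k|$ and $|C_k\pm C_l|$, independently of the strong phase on the peak. For an isolated Breit–Wigner pole and $|q^2-m^2|\le10\,m\Gamma$, the two bounds differ by the factor $\sqrt{101}/10\simeq1.005$.

### B. A null test of factorization

By (10), a non-factorizing $\mathbf R$ can exactly mimic real $C_7$, $C_7'$ or $C_9'$. The corresponding signatures of [5] therefore rest on (4), and $\mathcal N$ tests this assumption. For general $\mathbf R$, Eq. (6) gives

$$\mathcal N=\frac{|W_1-\kappa_1V_1|^2}{\kappa_1}-\frac{|W_2-\kappa_2V_2|^2}{\kappa_2}+\big(\text{terms quadratic in }C_{10}^{(\prime)}\big).\tag{18}$$

A factorizing amplitude cancels in $W_j-\kappa_jV_j$. A $\rho$, $\omega$ or $\phi$ line shape in $\mathcal N$ would thus disprove (4) for all values of the six couplings. The converse does not hold, since the two terms can cancel.

### C. Polarized $\Lambda_c$ decays

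In polarized $\Lambda_c\to p\ell^+\ell^-$ decays, the parent's spin is analyzed and the daughter's is summed over. In the distribution of [17], ten coefficients survive: $K_{1ss},K_{1cc},K_{1c}$, $K_{11},K_{12},K_{13}$ and $K_{21},\dots,K_{24}$.

Up to conventional signs, these are the bilinears of App. A with $1\leftrightarrow2$ in $W_j,B_j,S_j$, and with the polarization replacing the hyperon decay parameter. The exchange reverses the signs of the longitudinal and timelike functions $G$. Our proofs depend on these signs only through the condition

$$\Theta\equiv F_TG_L+F_LG_T\ne0.\tag{19}$$

Both results therefore hold for known nonzero polarization, at points where $m_-f_\perp g_+\ne m_+f_+g_\perp$. This mode has lattice form factors [3], and sizable polarization is expected at a $Z$ factory [9].

## V. Conclusions

We have determined the short-distance information contained in the angular distributions of these decays and their CP conjugates. Up to a common sign, and under the genericity conditions stated above:

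- If the long-distance amplitudes are arbitrary, $C_{10}$, $C_{10}'$ and the imaginary parts of all other couplings are fixed.
- If they factorize, only ${\rm Re}\,C_9$ remains undetermined.

Neither case requires a line shape, a strong phase or the dominance of one coupling as input. Eq. (10) shows that neither can be improved without further hadronic information.

These are uniqueness statements for exact data and known form factors. We have not estimated experimental sensitivities, and the general inversion becomes ill-conditioned near degenerate configurations such as the flat direction of Sec. III C. The relations are nonlinear and hold pointwise in $q^2$, so the mass resolution must be accounted for near the $\omega$ and $\phi$. A sensitivity study and lattice form factors for the $\Xi_c$ modes are the natural next steps.

## Appendix A: Helicity amplitudes and observables

In the notation $\mathcal H^m_{\lambda_{B_1},\lambda_\gamma}$ of [5],

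$$V_{1,2}=\mathcal H^1_{\pm\frac12,\pm1},\quad W_{1,2}=\mathcal H^1_{\mp\frac12,0},\quad A_{1,2}=\mathcal H^2_{\pm\frac12,\pm1},\quad B_{1,2}=\mathcal H^2_{\mp\frac12,0},\quad S_{1,2}=\mathcal H^2_{\mp\frac12,t}.$$

With $s_\pm=m_\pm^2-q^2$, define

$$\begin{gathered}F_T=\sqrt{2s_-}\,f_\perp,\qquad F_L=\sqrt{s_-/q^2}\;m_+f_+,\qquad F_t=\sqrt{s_+/q^2}\;m_-f_0,\\ F_T^{(7)}=2m_c\sqrt{2s_-}\;m_+h_\perp/q^2,\qquad F_L^{(7)}=2m_c\sqrt{s_-/q^2}\;h_+ .\end{gathered}$$

The functions $G$ follow from $f\to g$, $h\to\tilde h$, $s_+\leftrightarrow s_-$ and $m_+\leftrightarrow m_-$. The matrix $M$ is defined by

$$\begin{aligned}(M\mathbf c)_{1,2}&=(C_9^+F_T+C_7^+F_T^{(7)})\mp(C_9^-G_T+C_7^-G_T^{(7)}),\\(M\mathbf c)_{3,4}&=(C_9^+F_L+C_7^+F_L^{(7)})\pm(C_9^-G_L+C_7^-G_L^{(7)}).\end{aligned}\tag{A1}$$

Up to nonvanishing kinematic factors,

$$\det M\propto(q^2f_\perp h_+-m_+^2f_+h_\perp)(q^2g_\perp\tilde h_+-m_-^2g_+\tilde h_\perp).$$

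This expression is analytic and nonzero at $q^2=0$, so its zeros are isolated.

We also need an *endpoint property*. Let $\mu$ be a linear combination of $F_T,F_T^{(7)}$ and $\nu$ one of $G_T,G_T^{(7)}$, with constant coefficients. Because of the photon pole, neither vanishes identically unless its coefficients do. At $q^2=m_-^2$, a nontrivial $\mu^2$ vanishes to odd order and a nontrivial $\nu^2$ to even order, possibly zero. Hence $\mu^2-\nu^2$ has only isolated zeros, unless all four coefficients vanish. This covers $e_1e_2$, and $A_1A_2$ for nonzero axial couplings. The same argument applies to $d_1d_2$.

Turning to the observables, let $\epsilon=4m_\ell^2/q^2$, $v^2=1-\epsilon$ and

$$N^2=\frac{G_F^2\alpha_e^2\,v\sqrt{s_+s_-}}{3\cdot2^{11}\pi^5m_{B_0}^3}.$$

Define $k_i=K_i/[q^2N^2\mathcal B(B_1\to B_2\pi)]$ for $i=1ss,1cc,1c$. For the other seven coefficients, divide also by the hyperon decay parameter $\alpha\ne0$. Set $j'=3-j$ and $k^{(1,2)}_{cc}=(k_{1cc}\pm k_{2cc})/2$, and likewise for $ss$. The helicity expressions of [5,13] become

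$$\begin{aligned}k^{(j)}_{cc}&=|V_j|^2+v^2|A_j|^2+\epsilon\,(|W_{j'}|^2+|S_{j'}|^2),\\ k^{(j)}_{ss}&=\tfrac{1+\epsilon}2|V_j|^2+\tfrac{v^2}2|A_j|^2+|W_{j'}|^2+v^2|B_{j'}|^2+\epsilon|S_{j'}|^2,\\ p_{1,2}&\equiv-\frac{k_{2c}\pm k_{1c}}{4v}={\rm Re}(V_{1,2}A_{1,2}^*),\\ Z&\equiv\frac{k_{4sc}-ik_{3sc}}{\sqrt2\,v^2}=V_1W_1^*-V_2^*W_2+A_1B_1^*-A_2^*B_2,\\ Y&\equiv-\frac{k_{4s}-ik_{3s}}{\sqrt2\,v}=V_1B_1^*+A_1W_1^*+V_2^*B_2+A_2^*W_2 .\end{aligned}\tag{A2}$$

The combinations

$$t_j=\frac{2\big(k^{(j)}_{cc}-\epsilon k^{(j)}_{ss}\big)}{v^2(2+\epsilon)},\qquad l_{j'}=\frac{2k^{(j)}_{ss}-(1+\epsilon)k^{(j)}_{cc}}{v^2(2+\epsilon)}$$

separate $|V_j|^2$ from $|W_{j'}|^2$. This gives (6), with

$$\tau_j=\frac{(2-\epsilon)|A_j|^2-2\epsilon|B_{j'}|^2+2\epsilon|S_{j'}|^2}{2+\epsilon},\qquad\sigma_j=\frac{2|B_j|^2-\epsilon|A_{j'}|^2+\epsilon|S_j|^2}{2+\epsilon}.$$

For factorizing resonances and vanishing dipoles, (A2) implies ${\rm Im}\,Y=4\Theta\,{\rm Im}(C_9'C_{10}^*-zC_{10}'^*)$. Thus $K_{3s}$ contains no term ${\rm Im}(zC_{10}^*)$. The expanded formula for $I_{4P}^{12}$ in the preprint [5] has the opposite sign in its terms with $C_{7,9}-C_{7,9}'$. Our sign follows from the helicity definition given there.

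## Appendix B: Proof of Result 1

Hats denote a second solution. We use two lemmas.

**Lemma 1.** *Consider (6) with two sets of constants $(a,b,\tau,\sigma)$ and $(\hat a,\hat b,\hat\tau,\hat\sigma)$, where the offsets are arbitrary real numbers. Assume $a_1a_2\ne0$ or $a=b=0$.*

*(a) Suppose the hatted system can reproduce the unhatted observables for a set of $(x,y)$ of positive measure. Then $\hat a_j=u_ja_j$ and $\hat b_j=u_j^*b_j$, with $|u_j|=1$.*

*(b) If $a_1a_2\ne0$ and the two sets of constants coincide, then $(\hat x,\hat y)=(x,y)$ for almost all $(x,y)$.*

*Proof.* Let $a_1a_2\ne0$. Almost every $x$ has $p_1p_2D\ne0$, and by Fubini's theorem it suffices to work at such a fixed $x$. Since $p_j\ne0$, also $\hat a_j\ne0$. By (7), $\hat x$ takes at most four values, independent of $y$. Consider one that works for a set of $y$ of positive measure.

The map $y\mapsto(Z,Y)$ is an affine bijection of $\mathbb C^2$. The hatted affine map has an image of positive measure, so it is also a bijection. Hence $\hat y$ is an invertible complex-affine function of $y$.

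The polynomial equation $|\hat y_j|^2+\hat\sigma_j=|y_j|^2+\sigma_j$ holds on a set of positive measure, and therefore identically. Comparing minima gives $\hat\sigma_j=\sigma_j$. Then $\hat y_j$ vanishes wherever $y_j$ does, so $\hat y_j=u_j^*y_j$ with $|u_j|=1$.

Comparing the coefficients of $y_j$ in $Z$ and $Y$ gives $\hat x_j=u_jx_j$ and $\hat a_j=u_ja_j$. With $\eta_j=a_j(u_j\hat b_j-b_j)$, the constant terms give

$$\eta_1=\eta_2,\qquad0=\frac{x_1\eta_1}{a_1}+\frac{x_2\eta_2}{a_2}=\frac{\eta_1D}{a_1a_2}.$$

Thus $\eta_j=0$, which proves (a) in this case. If $\hat a=a$, then $u_j=1$, which proves (b).

Now let $a=b=0$, so that $p_j=Y=0$. Fix $x$ with $x_1x_2\ne0$. The Jacobian of $y\mapsto(l_1,l_2,Z)\in\mathbb R^4$ is a nonzero multiple of ${\rm Im}(x_1y_1x_2^*y_2^*)$. Preimages of null sets are therefore null.

Suppose $\hat a\ne(0,0)$. The equations for $t_j,p_j$ leave at most one phase in $\hat x$ free, and $Y=0$ fixes one of the $\hat y_j$. The attainable $(l_1,l_2,Z)$ then have dimension at most three, contradicting the hypothesis.

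So $\hat a=0$, and $Y=0$ requires $|\hat b_1|^2(t_1-\hat\tau_1)=|\hat b_2|^2(t_2-\hat\tau_2)$. This fails for almost all $x$ unless $\hat b=0$. ∎

The second lemma is a dimension count of the kind used in parameter identification [18]. We use three facts about semialgebraic sets, that is, sets defined by polynomial equations and inequalities [19]:

- Their projections are semialgebraic and have no larger dimension.
- They have measure zero exactly when their dimension is below the ambient one. Otherwise they contain an open set.
- A set over a base of dimension $d$, with fibers of dimension at most $f$, has dimension at most $d+f$.

**Lemma 2.** *Let $\mathcal W$ be a semialgebraic set of trial couplings of dimension $d$, and take $n>d$ values of $q^2$. Suppose that, at each point, each element of $\mathcal W$ fits the data only for a null set of true hadronic amplitudes. Then, for almost all true amplitudes, no element of $\mathcal W$ fits all $n$ points.*

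*Proof.* Let the hadronic amplitudes have $m$ real components per point. The observables are polynomial in couplings and amplitudes. The pairs of trial couplings and true amplitudes that admit a fit therefore form a semialgebraic set. Its fibers over $\mathcal W$ have dimension at most $n(m-1)$. Its projection onto the true amplitudes has dimension at most $d+n(m-1)<nm$. ∎

**Step 1: axial couplings.** If $(C_{10},C_{10}')\ne0$, choose the five points away from the isolated zeros of $A_1A_2$. The conclusion of Lemma 1(a) implies that both solutions have the same $|A_j|^2$ and $A_jB_j^*$. From (2),

$$\begin{aligned}|A_1|^2+|A_2|^2&=2F_T^2|C_{10}^+|^2+2G_T^2|C_{10}^-|^2,\\ A_1B_1^*+A_2B_2^*&=2F_TF_L|C_{10}^+|^2-2G_TG_L|C_{10}^-|^2,\\ |A_2|^2-|A_1|^2&=4F_TG_T\,{\rm Re}(C_{10}^+C_{10}^{-*}),\\ {\rm Im}(A_1B_1^*)&=\Theta\,{\rm Im}(C_{10}^+C_{10}^{-*}).\end{aligned}$$

The first two equations have determinant $-4F_TG_T\Theta\ne0$. The four equations therefore fix $C_{10}^\pm$ up to a common phase. Apply Lemma 2, with $d=4$ and $n=5$, to all other axial couplings. For almost all $\mathbf R$, every solution then has $\hat C_{10}^{(\prime)}=e^{i\vartheta}C_{10}^{(\prime)}$ for some $\vartheta$. This includes the case of vanishing axial couplings.

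**Step 2: imaginary parts for $(C_{10},C_{10}')\neq0$.** Observables are invariant under a common rephasing of all amplitudes. Lemma 1(b), applied to each decay, gives

$$\hat{\mathbf V}=e^{i\vartheta}\mathbf V,\qquad\hat{\bar{\mathbf V}}=e^{-i\vartheta}\bar{\mathbf V}$$

for almost all $\mathbf R$. Forming $\mathbf V-\bar{\mathbf V}^*$ yields ${\rm Im}\,\hat{\mathbf R}=e^{i\vartheta}\,{\rm Im}\,\mathbf R$. Both imaginary parts are real vectors, and ${\rm Im}\,\mathbf R\neq0$ almost everywhere, so $e^{i\vartheta}=\pm1$. Forming $\mathbf V-\bar{\mathbf V}$ gives ${\rm Im}\,\hat{\mathbf c}=\pm{\rm Im}\,\mathbf c$, with the same sign.

**Step 3: imaginary parts for $C_{10}=C_{10}'=0$.** By Step 1 the hatted axial couplings vanish too. Write the amplitudes of the decay and its conjugate as $(x^0\pm\delta x,\,y^0\pm\delta y)$. The average corresponds to $\mathbf R+M\,{\rm Re}\,\mathbf c$ and is arbitrary. The half-difference corresponds to $iM\,{\rm Im}\,\mathbf c$ and is purely imaginary. The observables

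$$\tfrac12(t_j+\bar t_j),\quad\tfrac12(l_j+\bar l_j),\quad\pm\tfrac14(t_{1,2}-\bar t_{1,2}),\quad\tfrac12(Z+\bar Z),\quad\tfrac12(Z-\bar Z)$$

have exactly the form (6), with unknowns $(x^0,y^0)$ and constants $(a_{1,2},b_{1,2})=\pm(\delta x_{1,2},\delta y_{1,2})$. If ${\rm Im}\,\mathbf c=0$, Lemmas 1 and 2 give ${\rm Im}\,\hat{\mathbf c}=0$.

Otherwise write $(M\,{\rm Im}\,\mathbf c)_{1,2}=\mu\mp\nu$, as in (A1), and choose the points away from the isolated zeros of $\mu^2-\nu^2$. Lemma 1(a) applies, and $u_j=\pm1$ because $a,b,\hat a,\hat b$ are imaginary. Since $M$ is invertible, only four values of ${\rm Im}\,\hat{\mathbf c}$ satisfy its conclusion at a given point.

The two values with $u_1=u_2$ are $\pm{\rm Im}\,\mathbf c$. The two with $u_1=-u_2$ obey $\hat\mu^2=\nu^2$ and $\hat\nu^2=\mu^2$ at that point. Take the latter pair at the first point. By the endpoint property it satisfies these equations only at isolated $q^2$, and we choose the second point away from them.

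Every ${\rm Im}\,\hat{\mathbf c}\ne\pm{\rm Im}\,\mathbf c$ now violates the conclusion of Lemma 1(a) at some point. Those that violate it at all five points are excluded by Lemma 2, with $d=4$. The others are finite in number, and each fits only for a null set of $\mathbf R$.

This proves (11). The statement about the real parts follows from (10). ∎

## Appendix C: Proof of Result 2

Under (4), $\mathbf V=M(z,C_9',C_7,C_7')^T$. Let $M_{i9}$ denote the first column. Then

$$\frac{|\mathbf V_i|^2}{M_{i9}}=M_{i9}|z|^2+2\sum_{k=9',7,7'}M_{ik}\,{\rm Re}(zC_k^*)+\dots,\qquad\frac{p_j}{e_j}={\rm Re}(zA_j^*)+\dots$$

The omitted terms, like $\tau_j$ and $\sigma_j$, are real combinations of the ${\rm Re}(C_kC_l^*)$. Together with (2) and (18), this proves (15).

Identify $\mathbb C$ with $\mathbb R^2$, and regard the five $C_k$ as the rows of a real $5\times2$ matrix $\mathsf C$. Then $(n_k)=\mathsf Cz+(\gamma_k)$. Suppose that, at one $q^2$, a trial matrix $\hat{\mathsf C}$ fits for a set of $z$ of positive measure. This set is semialgebraic and so contains a disc. Varying $z$ in the disc shows that the range of $\mathsf C$ lies in that of $\hat{\mathsf C}$. There are two cases.

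- If $\hat{\mathsf C}$ has rank two, then $\hat z=Oz+z_0$, with $\hat{\mathsf C}O=\mathsf C$. Equality of $n_0$ makes $|Oz+z_0|^2-|z|^2$ constant on the disc. Hence $O$ is orthogonal, $\mathsf C$ has rank two, and $\hat C_k=OC_k$.
- If $\hat{\mathsf C}$ has rank at most one, both sets have aligned phases, and $C_k=\lambda\hat C_k$.

Lemma 2, with $d=10$ and $n=11$, excludes all other trial couplings for almost all $z$.

In case (i), $\mathsf C$ has rank two. The $\gamma$'s are invariant under $O$, so (15) gives $\hat z=Oz$ at every point. A rotation is a common phase. A reflection also conjugates all amplitudes, and so reverses $K_{3sc}\propto{\rm Im}\,Z$ and $K_{3s}\propto{\rm Im}\,Y$. For a rotation by $\vartheta$, the conjugate decay likewise gives $\hat{\bar z}=e^{-i\vartheta}\bar z$. Step 2 of App. B then fixes $e^{i\vartheta}=\pm1$ and ${\rm Im}\,C_9$.

In case (ii), $\mathcal N=\hat\gamma_{\mathcal N}=|\lambda|^2\hat\gamma_{\mathcal N}$. Hence $|\lambda|=1$ if $\mathcal N\ne0$. ∎

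Finally, consider two aligned, proportional solutions of different scale that fit the data on a $q^2$ interval. Rephase and order them so that the couplings are real, $\hat C\neq0$ and $C_k=\lambda\hat C_k$ with $0\le\lambda<1$. Choose $k$ with $\hat C_k\ne0$, and set $g=\hat\gamma_k/\hat C_k$. Eq. (15) gives

$$\lambda\,{\rm Re}\,z={\rm Re}\,\hat z+(1-\lambda^2)g,\qquad|z|^2=|\hat z|^2+(1-\lambda^2)\hat\gamma_0 .$$

Wherever $\hat z$ is real, $({\rm Re}\,z)^2\le|z|^2$ implies $(\hat z+g)^2\le\lambda^2(g^2+\hat\gamma_0)$, and therefore

$$|\hat z|\le|g|+\sqrt{g^2+|\hat\gamma_0|}.\tag{C1}$$

The right-hand side is of first order in the couplings. We say that the resonances dominate where $|\hat z|$ exceeds it. On such an interval $\hat z$ is never real, so its phase cannot sweep through $\pi$. Two solutions of different scale therefore cannot both satisfy the phase-motion condition of Sec. III C.
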